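\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Polar master variables for stellar collapse: free evolution including the dipole and monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polar perturbations of a time-dependent spherical perfect fluid admit a known gauge-invariant free evolution for $l\ge2$, whereas $l=0,1$ have been treated by fixing a gauge and integrating constraints on every slice. We construct one gauge-invariant, unconstrained system for all $l\ge1$ and a general equation of state $p=p(\rho,s)$. Its unknowns are a gravitational scalar, an acoustic scalar, the vorticity and the entropy. We prove that it is equivalent to the linearized Einstein--Euler equations and has a well-posed initial value problem. The metric is recovered without integration. In vacuum the gravitational scalar obeys the Zerilli equation. For $l=1$ it is pure gauge and decouples, leaving one wave equation and two transport equations. The construction requires that the area radius increase outwards and that one explicit background scalar not vanish, which is guaranteed if the density decreases outwards. It is regular at a bounce and at apparent horizons. For $l=0$ we give a free system of three local gauge-invariants wherever the fluid shells expand or contract.
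\end{abstract}

\maketitle

\section{Introduction}

A nearly spherical collapsing star can be described by a time-dependent spherical solution and its linear perturbations. The multipoles $l\ge2$ carry gravitational radiation. The polar dipole describes the motion of the core against the envelope, and is needed, with the monopole, in any complete stability analysis. In each sector one would like variables that do not depend on the gauge and whose initial values are arbitrary.

Gundlach and Mart\'\i n-Garc\'\i a (GM) \cite{GM} found such variables for polar $l\ge2$, using the formalism of Gerlach and Sengupta (GS) \cite{GS} and an idea of Seidel \cite{Seidel}. Their result has two limitations. For $l=0,1$ it needs a gauge choice and a radial integration at each time. For $l\ge2$ the fluid velocity is recovered by dividing by $\rho+p$, so that the evolved variables become constrained in vacuum. We remove the second limitation, and the first for $l=1$, with a single system. We treat $l=0$ separately by a simpler form of the same method.

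Polar master variables are classical for black holes \cite{Zerilli,Moncrief} and static stars \cite{Moncrief}. For dynamical fluids and $l\ge2$, Chaverra, Ortiz and Sarbach \cite{COS} separated vorticity and entropy from a potential flow and obtained a constrained wave system. Brizuela \cite{Brizuela} found a Zerilli-type variable for scalar field matter and $l\ge2$, with a denominator whose possible zeros were left open.

Dipole perturbations of static relativistic stars go back to Campolattaro and Thorne \cite{CT}. Takata reduced the static Newtonian problem to second order \cite{Takata} and announced the same for static relativistic stars \cite{TakataGR}. His is the closest precedent for our dipole equations. Nakamura \cite{Nakamura} treats $l=0,1$ on Schwarzschild, and Kiselev and Volkova \cite{KV} treat $l=0$ on dynamical Horndeski backgrounds. We know of no earlier free system of local gauge-invariants for the dipole of a general time-dependent star.

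We borrow one device from the covariant vacuum theory \cite{GS,ST,MP}: the one-form $z_A$ below, and the fact that one projection of the Einstein equations expresses it as a gradient. The new step is to use $z_A$ and the fluid velocity to define an acoustic scalar and a displacement vector, and to evaluate all other perturbations at the displaced point.

Section II reviews the framework, Sec.~III defines the variables, and Sec.~IV treats the initial value problem. The appendices contain the longer algebra, the conditions at the center, and comparisons with known cases.

\section{Review of the framework}

\subsection{The background spacetime}

We use the conventions of GM. The metric on $M^2\times S^2$ is ${\rm diag}(g_{AB},r^2\gamma_{ab})$, a stroke denotes the covariant derivative on $M^2$, and $r_A\equiv r_{|A}$, $v_A\equiv r_A/r$. A dot and a prime denote derivatives along the fluid velocity $u^A$ and the radial unit vector $n^A$. With $\mu\equiv{u^A}_{|A}$ and $\nu\equiv{n^A}_{|A}$,
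\begin{equation}
u_{A|B}=n_A(\mu n_B-\nu u_B),\qquad n_{A|B}=u_A(\mu n_B-\nu u_B).
\end{equation}
A one-form has components $X_u\equiv u^AX_A$ and $X_n\equiv n^AX_A$. Its curl, $\curl X\equiv(X_nu^A-X_un^A)_{|A}$, vanishes if it is a gradient. We abbreviate
\begin{gather}
P\equiv\dot r,\quad \Gamma\equiv r',\quad U\equiv P/r,\quad W\equiv\Gamma/r,\quad V\equiv P/\Gamma,\quad f\equiv\Gamma^2-P^2\equiv1-2m/r,\\
w\equiv4\pi(\rho+p),\quad B\equiv\frac m{r^2}-4\pi r\rho,\quad \Sigma\equiv\mu-U,\quad D\equiv\frac{\rho'}{\rho+p},\quad S\equiv\Sigma+VD .
\end{gather}
The Einstein equations on $M^2$ are
\begin{equation}
H_{AB}\equiv r_{|AB}-Bg_{AB}+wr\,u_Au_B=0,
\end{equation}
or, in components,
\begin{equation}
P'=\mu\Gamma,\qquad\dot\Gamma=\nu P,\qquad\Gamma'=\mu P+B,\qquad\dot P=\nu\Gamma-B-wr. \label{bg}
\end{equation}
The fluid obeys $\dot\rho=-(\rho+p)(\mu+2U)$, $p'=-(\rho+p)\nu$ and $\dot s=0$. All fields are smooth, $\rho+p>0$, and $c_s^2\equiv\partial p/\partial\rho$ lies in $(0,1]$. We write $p_s\equiv\partial p/\partial s$. Except where the center is mentioned, $r>0$.

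For each multipole let $L\equiv l(l+1)$, $\lambda\equiv L-2$, and
\begin{equation}
N\equiv\frac{\lambda r}2+3m-4\pi r^3\rho,\qquad
E\equiv\frac N{r^2}=B+\frac{L/2-f}{r},\qquad K\equiv E+wr,\qquad j\equiv\frac{wr}E. \label{N}
\end{equation}
Since $\dot m=-4\pi r^2pP$ and $m'=4\pi r^2\rho\Gamma$ \cite{MS},
\begin{equation}
\begin{aligned}
\dot N&=\tfrac12\lambda P+jN\Sigma, & N'&=\tfrac12\lambda\Gamma-jND,\\
(r^2K)\dot{}&=\tfrac12\lambda P+4\pi r^3\dot p,\qquad & (r^2K)'&=\tfrac12\lambda\Gamma+wr^2(3\Gamma-r\nu).
\end{aligned}\label{dN}
\end{equation}

For $l\ge1$ we assume
\begin{equation}
\Gamma\ne0,\qquad N\ne0. \label{hyp}
\end{equation}
The first condition is automatic for $r>2m$, and holds in trapped regions as long as $r$ increases outwards. For the second, note that $(3m-4\pi r^3\rho)'=-4\pi r^3\rho'$. If the density decreases strictly outwards on comoving slices with a regular center, then $N>0$ for every $l\ge1$. Both $\dot r$ and $1-2m/r$ may vanish.

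\subsection{Polar perturbations}

We take the perturbation with harmonic $Y$ in Regge--Wheeler (RW) form. The metric perturbation is ${\rm diag}(k_{AB},kr^2\gamma_{ab})Y$, and the angular part of the perturbation of $u_\mu$ is $\alpha Y_{:a}$. For $l\ge2$ the amplitudes are the GS gauge-invariants. For $l=1$ this form is also reached without integration, but one gauge function remains.

Dropping $Y$, we regard the amplitudes other than $\alpha$ as a variation $\delta$ of the two-dimensional fields:
\begin{equation}
\delta g_{AB}=k_{AB},\quad\delta r=\tfrac12rk,\quad\delta u_A=a_0u_A+b_0n_A,\quad\delta n_A=c_0n_A+e_0u_A,
\end{equation}
together with $\delta\rho$ and $\delta s$. The variables of GM are $\eta=a_0+c_0$, $\psi=e_0-b_0$ and $\gamma=(e_0+b_0)/2$, so that $k_{uu}=-2a_0$, $k_{nn}=2c_0$ and $k_{un}=-\psi$. For any scalar $h$,
\begin{equation}
\delta(\dot h)=(\delta h)\dot{}-a_0\dot h+e_0h',\qquad
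\delta(h')=(\delta h)'-c_0h'+b_0\dot h,\qquad
\delta\nu=a_0'+\dot b_0+\mu b_0-\nu c_0. \label{rules}
\end{equation}
The last rule follows by varying $du=\nu\,n\wedge u$.

In the GS equations, the perturbation of $G_{AB}$ equals the $\delta$-variation of the spherical expression plus $(L/2r^2)[k_{AB}-(2\eta+k)g_{AB}]$. Reversing the trace, we can write those equations as
\begin{align}
{\cal H}_{AB}&\equiv\delta H_{AB}-\frac L{4r}(k_{AB}+kg_{AB})=0, \label{EA}\\
l\ge1:\qquad C_A&\equiv k_{|A}+\kappa_A-2\eta v_A+4w\alpha u_A=0, \label{EB}\\
l\ge2:\qquad \eta&=0, \label{EC}
\end{align}
where $\kappa_A\equiv{k^C}_{C|A}-{k_{AC}}^{|C}$. The only other Einstein equation is the angular trace, whose explicit form we shall not need. The angular Euler equation ($l\ge1$), the radial Euler equation and the entropy equation are
\begin{equation}
\dot\alpha+a_0+\frac{\delta p+\alpha\dot p}{\rho+p}=0,\qquad
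\delta[p'+(\rho+p)\nu]=0,\qquad\delta(\dot s)=0. \label{fluid}
\end{equation}

\section{The master variables}

\subsection{Definitions for $l\ge1$}

No perturbed field equation is used in this section. Let $z_A\equiv\frac12(rk_{|A}-k_{AB}r^B)$. By (\ref{rules}),
\begin{equation}
z_u=\delta P-\gamma\Gamma-\tfrac12kP,\qquad z_n=\delta\Gamma-\gamma P-\tfrac12k\Gamma. \label{z}
\end{equation}
We define the acoustic scalar $\Phi$ and a radial displacement $\theta$ by
\begin{equation}
z_u=K\alpha+\frac{\Gamma\Phi}{r^2},\qquad z_n=E\theta+\frac{P\Phi}{r^2}. \label{def}
\end{equation}
The displaced variation is
\begin{equation}
\Delta\equiv\delta+{\cal L}_d,\qquad d^A\equiv\alpha u^A-\theta n^A .
\end{equation}
It agrees with $\delta$ on anything that vanishes in the background. It obeys (\ref{rules}) with the frame coefficients
\begin{equation}
a=a_0+\dot\alpha-\nu\theta,\quad b=b_0-\alpha'+\nu\alpha,\quad c=c_0+\mu\alpha-\theta',\quad e=e_0+\dot\theta-\mu\theta. \label{abce}
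\end{equation}
Here $b$ is the amplitude of the vorticity. We define the gravitational scalar $\Xi$, a density variable $x$, a velocity $q$ and an entropy variable $\varsigma$ by
\begin{equation}
\Delta r=r\Xi,\qquad x=\frac{\Delta\rho}{\rho+p}+Vb,\qquad
\Delta P=P\Xi+\frac{L\alpha}{2r}+\Gamma q,\qquad\varsigma=\Delta s . \label{vars}
\end{equation}
We also use the shorthands
\begin{equation}
\varpi\equiv\frac{\Delta p}{\rho+p}=c_s^2(x-Vb)+\frac{p_s\varsigma}{\rho+p},\quad
y\equiv\frac{L\Phi}{2rN}-q,\quad F_u\equiv\alpha+\frac{\Gamma\Phi}N,\quad F_n\equiv\theta+\frac{P\Phi}N .
\end{equation}

The first definition in (\ref{vars}) says that
\begin{equation}
k=2(\Xi-U\alpha+W\theta). \label{k}
\end{equation}
Inserting this in (\ref{z}), and using (\ref{bg}) and (\ref{N}), shows that (\ref{def}) is equivalent to
\begin{equation}
\gamma=q+(W-\nu)\alpha+\Sigma\theta-\frac\Phi{r^2},\qquad
\Delta\Gamma=\Gamma\Xi+\frac{L\theta}{2r}+Pq. \label{gamma}
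\end{equation}
By (\ref{rules}), the expressions for $\Delta P$ and $\Delta\Gamma$ are equivalent to
\begin{equation}
\Gamma e=\Gamma q+Pa+\frac{L\alpha}{2r}-r\dot\Xi,\qquad
\Gamma c=P(b-q)+r\Xi'-\frac{L\theta}{2r}. \label{ce}
\end{equation}
By (\ref{abce}), the expression for $\gamma$ is equivalent to
\begin{equation}
\dot\theta-\alpha'+(\mu-2U)\theta+(2W-\nu)\alpha=e+b-2q+\frac{2\Phi}{r^2}. \label{curl}
\end{equation}
Hence perturbations in RW form correspond one-to-one to sets $(\Phi,\Xi,\alpha,\theta,x,q,b,\varsigma,a)$ satisfying the single identity (\ref{curl}), with $c$ and $e$ given by (\ref{ce}). The inverse map is $\delta=\Delta-{\cal L}_d$, which involves no integration.

\subsection{Gauge invariance}

For $l\ge2$ everything above is built from GS invariants. For $l=1$ the residual gauge transformations are generated by $r^2(Y\,d\xi-\xi\,dY)$, with $\xi$ any function on $M^2$. They add to $\delta$ the Lie derivative along $X^A=r^2\xi^{|A}$, add a further $r\xi$ to $\delta r$, and add $r^2\dot\xi$ to $\alpha$. Therefore
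\begin{equation}
z_A\to z_A+r(1-f)\xi_{|A}+r^2r_{|AB}\xi^{|B}=z_A+N\xi_{|A}-wr^3\dot\xi\,u_A .
\end{equation}
Comparison with (\ref{def}) shows that $\Phi$ is unchanged and that $\theta\to\theta+r^2\xi'$. Thus $d^A\to d^A-X^A$, and the Lie derivative cancels in $\Delta$. Only the shift of $\Delta r$ survives, and it adds $P\xi+r\dot\xi$ to $\Delta P$. We conclude that
\begin{equation}
l=1:\qquad\Xi\to\Xi+\xi,\qquad \Phi,\ x,\ q,\ b,\ \varsigma\ \text{ are gauge-invariant}. \label{gauge}
\end{equation}

\section{The initial value problem}

\subsection{Field equations for $l\ge1$}

The angular Euler equation becomes $a=-\varpi$. The other two equations in (\ref{fluid}) become
\begin{equation}
\dot b+\Big(\mu+\frac{\dot p}{\rho+p}\Big)b+(a+\varpi)'={\cal B}\equiv\frac{p'\Delta\rho-\rho'\Delta p}{(\rho+p)^2},\qquad
\dot\varsigma=-es'. \label{transport}
\end{equation}
We combine (\ref{EA}) and (\ref{EB}) into the nonsymmetric tensor
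\begin{equation}
{\cal T}_{AB}\equiv{\cal H}_{AB}+\tfrac12(r_AC_B-g_{AB}r^CC_C). \label{T}
\end{equation}
Because $\Gamma\ne0$, it vanishes if and only if ${\cal T}_{AB}u^B={\cal T}_{AB}r^B=0$. Appendix~A shows that, when $a=-\varpi$, these four equations are
\begin{align}
\Gamma\dot\Phi&=N\varpi-\tfrac12\lambda(\Gamma\theta+r\Xi), \label{M1}\\
\Gamma\Phi'&=N[y+(1+j)b]-\tfrac12\lambda\Gamma\alpha, \label{M2}\\
\dot\Xi&=\frac L{2r^2}F_u-jWq-\frac{\lambda P}{2N}\Xi, \label{M3}\\
\Xi'&=\frac L{2r^2}F_n+jWx-\frac{\lambda\Gamma}{2N}\Xi. \label{M4}
\end{align}
They reduce (\ref{ce}) to
\begin{equation}
c=V(b+y)+jx-\frac{\lambda r\Xi}{2N},\qquad
e=jq-y-V\Big(\varpi-\frac{\lambda r\Xi}{2N}\Big). \label{ce2}
\end{equation}

Given (\ref{M1})--(\ref{M4}), Appendix~A also shows that the identity (\ref{curl}) is equivalent to
\begin{equation}
r^2\curl(F/r^2)=\frac\lambda{2N}(\Gamma F_u-PF_n)+jQ,\qquad
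Q\equiv q-b-(E+\Gamma D+P\Sigma)\frac\Phi N . \label{G}
\end{equation}
This is in turn equivalent to the first of the following equations, while the left side of the second equals $\eta$:
\begin{gather}
[jW(xu^A+qn^A)]_{|A}+\frac{Lj}{2r^2}Q+\frac{\lambda j\Gamma}{2N}(Wq+Ux+S\Xi)=0, \label{M5}\\
l\ge2:\qquad {F^A}_{|A}-\frac\lambda{2N}(r^AF_A+2r\Xi)+j\Big(x-Vb-\frac{\Gamma S\Phi}N\Big)=0. \label{M6}
\end{gather}
Finally, (\ref{transport}) reads
\begin{equation}
\dot b+\Big(\mu+\frac{\dot p}{\rho+p}\Big)b=-\nu(x-Vb)-D\varpi,\qquad\dot\varsigma=-es', \label{M7}
\end{equation}
with $e$ from (\ref{ce2}). We call (\ref{M1})--(\ref{M4}) and (\ref{M5})--(\ref{M7}) the master system.

\emph{For every $l\ge1$, and on every background satisfying (\ref{hyp}), the solutions of the master system correspond one-to-one to the polar solutions in RW form of the linearized Einstein--Euler equations.}

It remains to prove the converse direction. Given a solution of the master system, set $a=-\varpi$. Equation (\ref{M5}) implies (\ref{curl}), so Sec.~III supplies a perturbation. It satisfies (\ref{EC}), (\ref{fluid}) and ${\cal T}_{AB}=0$. The antisymmetric part of the last equation gives $C_A=Cr_A$ for some scalar $C$, and then ${\cal H}_{AB}=-\frac12C(r_Ar_B-fg_{AB})$.

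The perturbation of $G_{\mu\nu}-8\pi t_{\mu\nu}$ has no tracefree angular part. Write its other parts as ${\cal E}_{AB}Y$, ${\cal E}_AY_{:a}$ and ${\cal E}r^2Y\gamma_{ab}$. Then
\begin{equation}
{\cal E}_{AB}=-\frac2r({\cal H}_{AB}-g_{AB}{{\cal H}^C}_C)=Cv_Ar_B,\qquad{\cal E}_A=-\tfrac12Cr_A .
\end{equation}
By the Bianchi identity and the two Euler equations, the angular and radial components of its divergence vanish. The angular component gives ${\cal E}=-r^{-2}(r^2{\cal E}_A)^{|A}$. The derivatives of $C$ then cancel in the radial component:
\begin{equation}
0=n^A\Big[\frac{(r^2{\cal E}_{AB})^{|B}}{r^2}-\frac L{r^2}{\cal E}_A-2v_A{\cal E}\Big]
=Cn^A\Big(r^Bv_{A|B}+\frac{Lr_A}{2r^2}\Big)=CEW. \label{bianchi}
\end{equation}
By (\ref{hyp}), $C=0$. All the Einstein equations therefore hold, and energy conservation follows from them.

\subsection{$l\ge2$ polar perturbations}

Equations (\ref{M1}) and (\ref{M4}) can be solved algebraically for $(x,\theta)$, and (\ref{M2}) and (\ref{M3}) for $(q,\alpha)$. Up to nonzero factors the two determinants are
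\begin{equation}
LN^2c_s^2+\lambda wr^4\Gamma^2,\qquad LN^2+\lambda wr^4\Gamma^2,
\end{equation}
and both are positive. What is left is a pair of second-order equations for $\Phi$ and $\Xi$, and two transport equations. There are no constraints.

To exhibit the causal structure we keep the first-order form. The curl of $\Phi_{|A}$, taken from (\ref{M1}) and (\ref{M2}), gives
\begin{equation}
\Big\{\frac N\Gamma\big[(y+(1+j)b)u^A-\varpi n^A\big]\Big\}_{|A}
=\frac\lambda2\Big[c-\varpi-\Big(\frac{r\Xi}\Gamma n^A\Big)_{|A}\Big], \label{euler}
\end{equation}
where we used ${d^A}_{|A}=a+c-\eta$ and $\lambda\eta=0$. In (\ref{M6}), (\ref{G}), (\ref{M5}) and (\ref{euler}) we trade $x$ for $\varpi$, and eliminate derivatives of $\Phi,\Xi,b,\varsigma$ by (\ref{M1}), (\ref{M4}) and (\ref{M7}). Adding (\ref{M1}), (\ref{M3}) and (\ref{M7}), we obtain
\begin{equation}
\begin{gathered}
\dot F_u-F_n'\simeq0,\qquad\dot F_n-F_u'\simeq0,\qquad
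c_s^{-2}\dot\varpi+q'\simeq0,\qquad\dot q+\varpi'\simeq0,\\
\dot\Phi\simeq\dot\Xi\simeq\dot b\simeq\dot\varsigma\simeq0 .
\end{gathered}\label{SH}
\end{equation}
Here $\simeq$ means equality up to undifferentiated terms in these eight unknowns. The system is symmetric hyperbolic for any spacelike slicing. Its speeds relative to the fluid are $\pm1$, $\pm c_s$ and $0$.

We must check that (\ref{SH}) preserves (\ref{M2}) and (\ref{M4}). Let $X^\Phi$ and $X^\Xi$ be the one-forms that (\ref{M1})--(\ref{M4}) equate to $d\Phi$ and $d\Xi$. For a solution of (\ref{SH}) we have $d\Phi-X^\Phi=R^\Phi n$ for some residual $R^\Phi$, so that
\begin{equation}
\dot R^\Phi+\mu R^\Phi=-\curl X^\Phi,
\end{equation}
and likewise for $\Xi$. The derivations of (\ref{M5}) and (\ref{euler}) show that both curls vanish as algebraic consequences of (\ref{SH}), (\ref{M2}) and (\ref{M4}). They are therefore linear combinations of $R^\Phi$ and $R^\Xi$. The residuals obey a homogeneous linear ODE along each fluid worldline, and vanish if they do so initially.

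On the initial slice, (\ref{M2}) and (\ref{M4}) merely determine two of the eight unknowns. The standard existence theorem for linear symmetric hyperbolic systems now gives the following.

\emph{The six functions $\Phi,\dot\Phi,\Xi,\dot\Xi,b,\varsigma$ can be prescribed freely on a spacelike segment. They determine a unique smooth solution in its domain of dependence, which depends continuously on the data.}

The fluid enters the gravitational equations (\ref{M3}), (\ref{M4}) and (\ref{M6}) only through undifferentiated terms proportional to $j$. The reconstruction of the metric and velocity never divides by $\rho+p$. In vacuum, $j=0$ and these three equations give the Zerilli equation (Appendix~C).

Near a regular center, let $O_n$ denote $r^n$ times a smooth function of time and $r^2$. On a comoving slice we may take $\Phi,\Xi,x,F_u,b,\varsigma$ as the free data. Appendix~B shows that regularity is equivalent to the six independent conditions
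\begin{equation}
\Xi,\,x,\,\varsigma=O_l,\qquad\Phi,\,b=O_{l+1},\qquad F_u=O_{l+2}. \label{reg2}
\end{equation}

\subsection{$l=1$ polar perturbations}

Now $\lambda=0$. Equations (\ref{M1}), (\ref{M2}), (\ref{M5}) and (\ref{M7}) no longer contain $\Xi$, $\alpha$ or $\theta$, so they close on the invariants (\ref{gauge}). The first two give
\begin{equation}
x=\frac{\Gamma\dot\Phi}{c_s^2N}+x_0,\qquad y=\frac{\Gamma\Phi'}N-(1+j)b,\qquad
x_0\equiv Vb-\frac{p_s\varsigma}{c_s^2(\rho+p)} .
\end{equation}
Substitution in (\ref{M5}), in the form (\ref{Sy}) of Appendix~A, yields the dipole master equation
\begin{equation}
\Big[Z\Big(n^An^B-\frac{u^Au^B}{c_s^2}\Big)\Phi_{|B}\Big]_{|A}
-\frac{2Z}{r^2}\Big(1-\frac{N'}{WN}\Big)\Phi
=\big[jW\big(x_0u^A+(1+j)bn^A\big)\big]_{|A}+\frac{j^2b}{r^2}, \label{dipole}
\end{equation}
where
\begin{equation}
Z\equiv\frac{4\pi(\rho+p)\,r^2r'^2}{(3m-4\pi r^3\rho)^2}.
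\end{equation}

The first-order form is the part of (\ref{SH}) for $\varpi,q,\Phi,b,\varsigma$, and the existence argument is unchanged. Given a solution, we choose $\Xi$ arbitrarily and read off $\alpha$ and $\theta$ from (\ref{M3}) and (\ref{M4}). By (\ref{gauge}), changing that choice is exactly a gauge transformation. This proves the following.

\emph{Under (\ref{hyp}), polar dipole perturbations modulo gauge correspond one-to-one to solutions of (\ref{dipole}) and (\ref{M7}). The four local gauge-invariants $\Phi,\dot\Phi,b,\varsigma$ are free data for a well-posed evolution, and they propagate no faster than sound.}

For a barotropic fluid ${\cal B}=0$, so irrotational data remain irrotational. The whole dipole problem for such data is the homogeneous, formally self-adjoint version of (\ref{dipole}).

At a regular center with $\rho''\ne0$, the perturbation is smooth in some gauge if and only if (Appendix~B)
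\begin{equation}
\varsigma=O_1,\qquad b=O_2,\qquad x=O_3,\qquad\Phi-\tfrac15wr^4b=O_8. \label{reg1}
\end{equation}

For $l=1$, the condition $N\ne0$ says that the Weyl tensor does not vanish. Some such condition is unavoidable. Take time-symmetric isentropic data in which $\rho$ is constant and equal to $3m/4\pi r^3$ in a shell, with $N\ne0$ somewhere on each side. For a short time the solution contains a Friedmann shell, which has a translational Killing vector $\zeta$ of polar $l=1$ type. Let $h$ rise from $0$ to $1$ in a layer within this shell. The perturbation ${\cal L}_{h\zeta}$, extended by zero, is pure gauge near every point, so all its local invariants vanish.

Suppose it had a global generator $\zeta_1$, which we may project onto the same harmonic. On either side of the layer $\zeta_1$ is a Killing vector. By (\ref{gauge}) it vanishes where $N\ne0$, and hence throughout both sides. Then $\zeta_1-h\zeta$ is a Killing vector of the shell that vanishes near its inner edge but not near its outer edge, which is impossible. On this background no set of local invariants is complete.

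\subsection{$l=0$ polar perturbations}

Here $\alpha$ is absent, and every $d^A$ generates a gauge transformation. We assume $\Gamma\ne0$, choose $d^A$ so that $\Delta r=0$, and put $\Delta P=\Gamma q$ and $\tau\equiv a+\varpi$. Then
\begin{equation}
e=q+Va,\qquad\Delta\Gamma=Pq-\frac{\Delta m}{r\Gamma},\qquad\Gamma c=Pb-\Delta\Gamma .
\end{equation}
By the identity (\ref{law}) of Appendix~A, the equations $r^B\Delta H_{AB}=0$ are
\begin{equation}
(\Delta m)'=wr^2\Gamma x,\qquad(\Delta m)\dot{}=-wr^2(\Gamma q+P\tau). \label{m0}
\end{equation}
The remaining component is the variation of $H_{uu}=\dot P-\nu\Gamma+m/r^2+4\pi rp$. The radial Euler equation gives $\Delta\nu=-\varpi'-\nu c-b\dot p/(\rho+p)+{\cal B}$, and so this component becomes
\begin{equation}
\dot q+\varpi'+(\mu-\nu V)q+\Big(\nu V+\frac{\dot p}{\rho+p}\Big)b-{\cal B}
+\frac1\Gamma\Big[\Big(\frac1{r^2}+\frac{2\nu}{r\Gamma}\Big)\Delta m+wr\varpi-(\tau-\varpi)(\dot P-\mu P)\Big]=0. \label{q0}
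\end{equation}
The angular trace equation follows from the first equality in (\ref{bianchi}). Thus (\ref{transport}), (\ref{m0}) and (\ref{q0}) are the complete field equations.

Where $\dot r\ne0$, the gradients of $r$ and $m$ are independent. The conditions $\Delta r=\Delta m=0$ then fix $d^A$ algebraically, and every $\Delta$-quantity is a local gauge-invariant. (A scalar field plays the role of $m$ in \cite{KV}.) Equations (\ref{m0}) give $x=0$ and $\tau=-q/V$. Since $\varpi=-c_s^2Vb+p_s\varsigma/(\rho+p)$, we can trade $b$ for $\varpi$, and (\ref{transport}) and (\ref{q0}) take the form
\begin{equation}
c_s^{-2}\dot\varpi+q'\simeq0,\qquad\dot q+\varpi'\simeq0,\qquad\dot\varsigma\simeq0 .
\end{equation}

\emph{Where $\dot r\,r'\ne0$, spherical perturbations modulo gauge correspond one-to-one to solutions of this unconstrained symmetric hyperbolic system for three local invariants.}

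These invariants are singular at a turning point, although free evolution is still possible there. The residual displacement $T(u^A-Vn^A)$ changes $\tau$ by $\dot T+T\dot p/(\rho+p)$, and $b$ by $-T'+\nu T$. We can therefore set $\tau=0$ everywhere and $b=0$ on an initial comoving slice. The first equation in (\ref{m0}) then defines $x$, and $\Delta m,q,b,\varsigma$ evolve without constraints. This last scheme is gauge-fixed. For a barotropic fluid it is the linearization of the known formulation in comoving time and area radius \cite{LDG}.

\section{Conclusions}

We have extended the free evolution of \cite{Seidel,GM} in four ways.

1) One gauge-invariant system covers all polar multipoles $l\ge1$, including vorticity and entropy. It is equivalent to the full linearized equations and is well posed.

2) For $l\ge2$ its gravitational variable continues into the Zerilli--Moncrief function, and remains a free variable in vacuum.

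3) The four dipole degrees of freedom are local gauge-invariants, and obey (\ref{dipole}) and (\ref{M7}). Neither gauge fixing nor radial integration is needed.

4) The three monopole degrees of freedom have a similar description during strict collapse or expansion.

For $l\ge2$ the equations of GM remain available where (\ref{hyp}) fails. We have not found a free system of local monopole invariants that is regular at $\dot r=0$, and we have not treated the junction conditions at the stellar surface, for which see \cite{MG}.

\appendix

\section{Reduction of the Einstein equations}

In two dimensions,
\begin{gather}
k_{AC|B}-k_{AB|C}=g_{AC}\kappa_B-g_{AB}\kappa_C,\\
r_Ak_{BC}r^C+r_Bk_{AC}r^C-g_{AB}k_{CD}r^Cr^D-2\eta(r_Ar_B-fg_{AB})=fk_{AB}.
\end{gather}
The first identity gives
\begin{equation}
\delta(r_{|AB})=z_{B|A}+\tfrac12\big(k_{|A}r_B+kr_{|AB}+k_{BC}{r^C}_{|A}-r_A\kappa_B+g_{AB}r^C\kappa_C\big).
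\end{equation}
From $\delta f=2r^Az_A+kf$ we get
\begin{equation}
\delta B=-v^Az_A-\frac k2\Big(\frac fr+\frac m{r^2}+4\pi r\rho\Big)-4\pi r\,\delta\rho .
\end{equation}
The terms in $\kappa_A$ cancel in (\ref{T}). We substitute $rk_{|A}=2z_A+k_{AB}r^B$ and use the second identity, to find
\begin{align}
{\cal T}_{AB}={}&z_{B|A}+v_Az_B+v_Bz_A-\tfrac12Ek_{AB}+\tfrac12wr\,k_{AC}u^Cu_B+2w\alpha(r_Au_B-Pg_{AB})\nonumber\\
&+wr\gamma(n_Au_B+u_An_B)+\Big(4\pi r\,\delta\rho-\frac{\lambda k}{4r}\Big)g_{AB}+r\,\delta w\,u_Au_B .
\end{align}

The contraction with $u^B$ has the components
\begin{align}
{\cal T}_{uu}&=\dot z_u+2Uz_u-\nu z_n+Ka_0+4\pi r\,\delta p+\frac{\lambda k}{4r},\\
{\cal T}_{nu}&=z_u'+Wz_u-\Sigma z_n+\tfrac12K\psi-2w\Gamma\alpha-wr\gamma .
\end{align}
We insert (\ref{def}), (\ref{dN}), (\ref{abce}), (\ref{k}) and $\psi/2=\gamma-b-\alpha'+\nu\alpha$. With the background identity
\begin{equation}
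\Gamma'-W\Gamma-\Sigma P=E-\frac L{2r} \label{id}
\end{equation}
the result is
\begin{align}
{\cal T}_{uu}&=\frac{\Gamma\dot\Phi}{r^2}+Ka+wr\varpi+\frac\lambda{2r}(\Xi+W\theta),\\
{\cal T}_{nu}&=\frac{\Gamma\Phi'}{r^2}-\frac{L\Phi}{2r^3}+E\Big[\gamma-(W-\nu)\alpha-\Sigma\theta+\frac\Phi{r^2}\Big]-Kb+\frac{\lambda W\alpha}{2r}.
\end{align}
The square bracket is $q$, by (\ref{gamma}). This gives (\ref{M1}) and (\ref{M2}).

The terms in $C_A$ drop out of the contraction with $r^B$. We use the exact identity
\begin{equation}
rH_{AB}r^B=-m_{|A}+4\pi r^2\rho\,r_A+wr^2Pu_A \label{law}
\end{equation}
and $k_{AB}r^B+kr_A=2(\delta r)_{|A}-2z_A$. Equations (\ref{vars})--(\ref{gamma}) give $\Delta m+\frac12L\,\delta r=(N+4\pi r^3\rho)\Xi$. Hence
\begin{equation}
r{\cal T}_{AB}r^B=-(N\Xi)_{|A}+\tfrac12Lz_A+4\pi r^2(r_A\Delta\rho-r\Xi\rho_{|A})+\Delta(wr^2Pu_A).
\end{equation}
By (\ref{dN}), its $u$ and $n$ components are
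\begin{gather}
-N\dot\Xi-\tfrac12\lambda P\Xi+\tfrac12LEF_u-wr^2[\Gamma q+P(a+\varpi)],\\
-N\Xi'-\tfrac12\lambda\Gamma\Xi+\tfrac12LEF_n+wr^2\Gamma x .
\end{gather}
This gives (\ref{M3}) and (\ref{M4}).

From now on we assume (\ref{M1})--(\ref{M4}). We have $F^A=-d^A-(\Phi/N)(\Gamma u^A-Pn^A)$. The Kodama vector $\Gamma u^A-Pn^A$ is divergence-free by (\ref{bg}), and
\begin{equation}
\Gamma\dot N-PN'=jN\Gamma S,\qquad
\Gamma\dot\Phi-P\Phi'=N[\varpi-Vy-V(1+j)b]-\tfrac12\lambda(r\Xi+r^AF_A).
\end{equation}
With ${d^A}_{|A}=c-\varpi-\eta$ and (\ref{ce2}), it follows that the left side of (\ref{M6}) is $\eta$.

The left side of (\ref{curl}) is $-r^2\curl(d/r^2)$. Since ${r^A}_{|A}=2B+wr$, the other part of $r^2\curl(F/r^2)$ is
\begin{align}
-r^2\Big(\frac{\Phi r^A}{r^2N}\Big)_{|A}={}&V\varpi-y-(1+j)b+\frac\lambda{2N}(\Gamma\alpha-P\theta-Vr\Xi)\nonumber\\
&+\frac\Phi N\Big[\frac Lr-2E+\frac{\lambda f}{2N}-j(E+\Gamma D+P\Sigma)\Big].
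\end{align}
Adding the right side of (\ref{curl}) and using (\ref{ce2}) gives (\ref{G}).

Next, the curl of $\Xi_{|A}$, taken from (\ref{M3}) and (\ref{M4}), gives
\begin{equation}
0=\frac L2\curl(F/r^2)+[jW(xu^A+qn^A)]_{|A}
-\frac\lambda{2N}\Big[\frac L{2r^2}(\Gamma F_u-PF_n)-j\Gamma(Wq+Ux+S\Xi)\Big].
\end{equation}
As $L\ne0$, Eqs.~(\ref{G}) and (\ref{M5}) are equivalent.

For $l=1$ we put $q=\Phi/(rN)-y$ in (\ref{M5}). We use (\ref{M2}), (\ref{id}) and
\begin{equation}
\Big(\frac{jW\Phi}{rN}n^A\Big)_{|A}=\frac{j\Gamma}{r^2N}\Big[\Phi'+\Big(D+W+\frac{\Gamma'}\Gamma-\frac{2N'}N\Big)\Phi\Big]
\end{equation}
to obtain
\begin{equation}
[jW(xu^A-yn^A)]_{|A}+\frac j{r^2}\Big[jb+\frac{2\Gamma}N\Big(W-\frac{N'}N\Big)\Phi\Big]=0. \label{Sy}
\end{equation}

\section{Regularity at the center}

A perturbation in RW form is regular at the center when \cite{GM}
\begin{equation}
k,\,\eta,\,\alpha,\,\delta\rho,\,\delta s=O_l,\qquad\psi,\,\gamma-\alpha'=O_{l+1},\qquad k_{nn}-k=O_{l+2}. \label{reg}
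\end{equation}
In the background, $\Gamma=1+O_2$, $\Sigma=O_2$ and $P,\nu,D=O_1$. We shall use
\begin{equation}
2z_n=rk'-\Gamma k_{nn}-P\psi. \label{zn}
\end{equation}

For $l\ge2$ we have $N=\lambda r/2+O_5$. Conditions (\ref{reg}) give $z_u=O_{l+1}$ and $z_n=O_l$, and (\ref{reg2}) follows from the definitions. Conversely, assume (\ref{reg2}). Then $\alpha=O_l$ and $\Phi=-\lambda r\alpha/2+O_{l+3}$. Equations (\ref{M2}) and (\ref{M4}) give
\begin{equation}
q=\Big(l-\frac L2\Big)\frac\alpha r+O_{l+1},\qquad F_n=\frac{2r\Xi}l+O_{l+3}. \label{lead}
\end{equation}
By (\ref{gamma}), $\gamma-\alpha'=O_{l+1}$, and hence $\psi=O_{l+1}$. Up to $O_{l+2}$ we have $k=2(l+2)\Xi/l$ and $2z_n=2EF_n=(l-1)k$. So (\ref{zn}) gives $k_{nn}-k=O_{l+2}$, and (\ref{reg}) holds.

For $l=1$ and $\rho''\ne0$ we have $N=-wr^4D/5+O_7$, which vanishes to exactly fifth order. Assume (\ref{reg}). Then $z_u=O_2$ and $z_n=O_3$, so $\Phi=O_4$ and $\theta,\,r\Xi=O_0$. The gauge transformation to $\Xi=0$ has the smooth generator $(r\Xi)\,d(rY)-(rY)\,d(r\Xi)$. In that gauge (\ref{k}), (\ref{abce}) and (\ref{gamma}) give $\theta,b,q=O_2$. Equation (\ref{M2}) reads
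\begin{equation}
\Gamma\Phi'-\Phi/r=wr^3b+N(b-q), \label{c1}
\end{equation}
which forces $\Phi=wr^4b/5+O_8$. Equation (\ref{M4}) then gives $x=O_3$, and (\ref{reg1}) holds.

Conversely, (\ref{reg1}) and (\ref{c1}) give $q=O_2$. With $\Xi=0$ we find in turn $\alpha=O_1$, $\theta=O_2$, $k,\,a_0=O_1$, $\gamma-\alpha',\,\psi=O_2$ and $z_n=O_5$. Then (\ref{zn}) gives $k_{nn}-k=O_3$, and (\ref{reg}) holds.

The evolution equations respect both sets of conditions. For $l\ge2$ the only terms that could violate them are
\begin{equation}
F_n'-\frac{F_n}r-2\Xi\quad\text{in }\dot F_u,\qquad\quad
q'+\Big(2+\frac L2\Big)\frac qr+\frac{L\lambda\alpha}{4r^2}\quad\text{in }\dot x,
\end{equation}
and their leading orders cancel by (\ref{lead}). For $l=1$, both $\dot\Phi$ and $(wr^4b/5)\dot{}$ equal $-wr^4D\varpi/5+O_8$. Also, with $\Xi=0$, Eq.~(\ref{G}) gives $\dot F_n=-j(b+D\Phi/N)+O_2=O_2$, which means $\dot x=O_3$.

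Free data in these classes on a comoving slice therefore give RW fields whose time derivatives on the slice are all regular. They satisfy the linearized constraints for $r>0$, and at $r=0$ by continuity. Smooth constrained data for the linearized Einstein--Euler equations with $\rho+p>0$ and $0<c_s\le1$ have a smooth development, unique up to gauge \cite{CB}. The solutions of Secs.~IV\,B and IV\,C with such data thus extend to domains containing the center.

\section{Special backgrounds, and comparison with earlier work}

In vacuum $F_A=z_A/E$, and
\begin{equation}
r\Xi=\frac r2\Big[k+\frac2{\lambda+6m/r}\big(k_{AB}r^Ar^B-rr^Ak_{|A}\big)\Big].
\end{equation}
This is $L/4$ times the Zerilli--Moncrief function of \cite{MP}. Equations (\ref{M3}), (\ref{M4}) and (\ref{M6}) give $[r^2N^{-2}(N\Xi)_{|A}]^{|A}=L\lambda r\Xi/(2N^2)$. Expanded, this is the Zerilli equation
\begin{equation}
{(r\Xi)^{|A}}_{|A}=\frac{\lambda^2(\lambda+2)r^3+6\lambda^2mr^2+36\lambda m^2r+72m^3}{r^3(\lambda r+6m)^2}\,r\Xi .
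\end{equation}

The equivalence proved in Sec.~IV\,A does not use $c_s>0$, so it applies to dust. For $l=1$, the dust equations have the solutions $\Phi=q=b=0$, $x=-h'/(jW)$, with $\dot h=0$. They give $\Delta\rho=-h'N/(4\pi r^2\Gamma)$. This is the linearization of the Szekeres density \cite{Szekeres}, $4\pi\rho=(m'-3mh'Y)/[r^2(r'-rh'Y)]$.

For a static Newtonian star and $l=1$, $J\equiv1/(1+j)=1-4\pi r^3\rho/3m$. In terms of the radial velocity $e$ we have $y=J[j\Phi/(rN)-e]$, and (\ref{M2}) and (\ref{Sy}) become
\begin{equation}
\frac{\Phi'}N=\frac{(1-J)\Phi}{rN}-Je+\frac bJ,\qquad
\frac jr\Big(\dot x+\frac{2J^2\Phi}{r^2N}\Big)+\Big[\frac{(1-J)e}r\Big]'+\frac{(1-J)^2e}{r^2}=0 .
\end{equation}
The buoyancy frequency is thus divided by $J$ and the Lamb frequency is multiplied by $J$, as in Takata's dipole equations \cite{Takata}.

\end{document}
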